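\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\newtheorem{prob}{Problem}

\begin{document}
\title{\Large\bf A short proof of the counting theorem\\ for rainbow triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an edge-colored graph $G$ of order $n$, write $\delta^c(G)$ for the least
number of colors seen at a vertex. X.~Li, Ning, Shi and Zhang showed that $G$
has at least $\frac16\delta^c(G)(2\delta^c(G)-n)n$ rainbow triangles. They
deduced this from a finer inequality for edge-minimal graphs with
$\delta^c(G)\geq\frac{n+1}{2}$. We prove the finer inequality from first
principles in a few lines, by comparing, vertex by vertex, two elementary counts
that Ning and Tian used at the threshold $\lfloor n/2\rfloor+1$. The proof shows
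that minimality is unnecessary and that the hypothesis can be relaxed to
$\delta^c(G)\geq\frac{n+2}{3}$, which is sharp. It also determines the graphs
with $\delta^c(G)>\frac n2$ that attain the first bound.
\end{abstract}

\section{Introduction}\label{Sec:1}

All graphs here are finite and simple, and edge-colorings need not be proper.
For a vertex $v$ of an edge-colored graph $G$, we write $N(v)$ for its
neighborhood and $d(v)$ for its degree. Its \emph{color degree} $d^c(v)$ counts
the distinct colors on the edges at $v$, and its \emph{monochromatic degree}
$d^{mon}(v)$ is the largest number of these edges that share a color. Put
$\delta^c=\delta^c(G)=\min_v d^c(v)$, and let $\overline{\sigma}^c_2(G)$ be the
least value of $d^c(u)+d^c(v)$ over the $e(G)$ edges $uv$. A triangle is
\emph{rainbow} when it has three colors. We write $rt(G)$ for the number of
rainbow triangles, and $rt(G;v)$ for the number containing $v$. Finally, $G$ is
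\emph{edge-minimal} if no edge can be removed without lowering a color degree.

The starting point of the subject is a theorem of H.~Li, obtained independently
by B.~Li, Ning, Xu and Zhang.

\begin{theorem}[\cite{L13,LNXZ14}]\label{Thm:Li}
Every edge-colored graph of order $n\geq3$ with $\delta^c\geq\frac{n+1}{2}$ has
a rainbow triangle.
\end{theorem}

X.~Li, Ning, Shi and Zhang turned it into a counting theorem.

\begin{theorem}[{\cite[Theorem 4]{LNSZ}}]\label{Thm:Count}
Every edge-colored graph $G$ of order $n$ satisfies
\[
rt(G)\geq\frac16\,\delta^c(2\delta^c-n)\,n.
\]
\end{theorem}

They derived Theorem \ref{Thm:Count} from the following stronger statement.

\begin{theorem}[{\cite[Theorems 3 and 11]{LNSZ}}]\label{Thm:Fine}
Every edge-minimal edge-colored graph $G$ of order $n$ with
$\delta^c\geq\frac{n+1}{2}$ satisfies
\begin{equation}\label{eq:fine}
\begin{split}
rt(G)\geq{}&\frac13\sum_{uv\in E(G)}\bigl(d^c(u)+d^c(v)-n\bigr)\\
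&+\frac16\sum_{v\in V(G)}\bigl(n-d(v)-1\bigr)\bigl(d(v)-d^c(v)\bigr).
\end{split}
\end{equation}
In particular, the first sum may be replaced by
$e(G)(\overline{\sigma}^c_2(G)-n)$.
\end{theorem}

The proof in \cite{LNSZ} builds a digraph on each neighborhood. It bounds the
out-degrees, uses minimality to bound the in-degrees, and sorts the $2$-cycles
into two kinds. This gives an estimate for $rt(G;v)$ with an error term, which a
further double count removes. Chen and Ning \cite{CN25} proved a variant of that
estimate, again using minimality and auxiliary digraphs.

Our aim is a direct proof that needs none of these steps. The idea is to weigh
the gain against the cost of the $d(v)-d^c(v)$ surplus edges at $v$. Each of
them adds $d(v)/3$ to the classical lower bound for the number of triangles, and
on average each spoils at most $d^{mon}(v)/2$ triangles. When $\delta^c>n/2$, no
color takes more than half of the edges at $v$, so the cost is at most $d(v)/4$.
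Thus Theorem \ref{Thm:Count} comes down to $\frac13>\frac14$. The same
comparison gives \eqref{eq:fine} under weaker hypotheses.

\begin{theorem}\label{Thm:Main}
Inequality \eqref{eq:fine} holds for every edge-colored graph of order $n$ in
which $d(v)-d^{mon}(v)\geq\frac{n-1}{3}$ for all $v$. In particular, it holds
whenever $\delta^c\geq\frac{n+2}{3}$.
\end{theorem}

Neither of the two counts is new. The lower bound for triangles is the one
behind Goodman's inequality \cite{G59,NS63}. Aharoni, DeVos and Holzman
\cite[Section 2]{ADH19} set it against the number of equally colored pairs of
edges, in order to find a rainbow triangle when the color classes have
prescribed sizes. The closest work is that of Ning and Tian \cite{NT26}, who
determined the minimum of $rt(G)$ subject to $\delta^c\geq\frac{n+1}{2}$. By
shifting edges between color classes, they bound the number of non-rainbow
triangles by $\sum_v\binom{d(v)-d^c(v)+1}{2}$. They compare this with the same
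triangle bound by expanding the degrees around $\lfloor n/2\rfloor+1$, for each
parity of $n$, and call on deeper theorems for the exact values. Their
computation implicitly contains the case $\delta^c=\lfloor n/2\rfloor+1$ of
Theorem \ref{Thm:Count}, while the general bound is quoted there from
\cite{LNSZ}. What we add is that, at each vertex, both the gain and the cost can
be bounded by multiples of $d(v)-d^c(v)$. Only two coefficients then remain to
be compared, and the full inequality \eqref{eq:fine} follows with no shifting,
expansion or parity cases.

Neither threshold in Theorem \ref{Thm:Main} can be lowered. The example below
uses the known device of coloring each arc of a digraph by one of its ends (see
\cite{L13,ADH19}).

\begin{exam}
Take integers $n\geq3$ and $1\leq r<\frac{n+2}{3}$, and split the vertices of
$K_n$ into sets $A$ and $B$ with $|A|=2r-1$. Place a regular tournament on $A$,
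and direct all edges between $A$ and $B$ towards $B$. Color each arc by its
tail, and give each edge inside $B$ a new color of its own. A vertex of $B$ has
color degree $n-1$. A vertex $v$ of $A$ has $d^c(v)=r$ and
$d(v)-d^{mon}(v)=r-1$. The non-rainbow triangles correspond exactly to the pairs
of arcs with a common tail, so
\[
rt(G)=\binom n3-(2r-1)(n-1-r)\cdot\frac{n-r}{2}.
\]
The right side of \eqref{eq:fine} equals
$\binom n3-(2r-1)(n-1-r)\cdot\frac{n-1}{3}$. This is larger, since $r<n-1$ and
$\frac{n-1}{3}<\frac{n-r}{2}$.
\end{exam}

It was noted in \cite{LNSZ} that rainbow Tur\'an graphs with equal parts attain
the bound of Theorem \ref{Thm:Count}. The short proof identifies all the
extremal graphs in the nontrivial range.

\begin{theorem}\label{Thm:Equality}
For $\delta^c>n/2$, equality holds in Theorem \ref{Thm:Count} if and only if $G$
is a properly colored complete multipartite graph with parts of equal size.
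\end{theorem}

The method also recovers the other counting theorem of \cite{LNSZ} that was
proved with digraphs. It concerns the vertices of largest monochromatic degree.

\begin{theorem}[{\cite[Theorem 7]{LNSZ}}]\label{Thm:Local}
List the vertices of an edge-minimal edge-colored graph $G$ as $v_1,\ldots,v_n$
so that the numbers $\mu_i=d^{mon}(v_i)$ are non-increasing. If
$1\leq k\leq\delta^c-1$, then
\[
\sum_{i=1}^k rt(G;v_i)\geq\frac12\sum_{i=1}^k
\Bigl((\mu_i+\delta^c-1)(\overline{\sigma}^c_2(G)-n)
+\sum_{j=1}^{\delta^c}(\mu_i-\mu_j)\Bigr).
\]
\end{theorem}

Section \ref{Sec:2} proves Theorems \ref{Thm:Count}--\ref{Thm:Equality}, and
Section \ref{Sec:3} proves Theorem \ref{Thm:Local}. No outside result is used in
either section. Section \ref{Sec:4} raises a question.

\section{Counting all rainbow triangles}\label{Sec:2}

Write $s(v)=d(v)-d^c(v)$. The whole count is contained in one lemma, which has
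no hypothesis on the coloring.

\begin{lemma}\label{Lem:Global}
Every edge-colored graph $G$ of order $n$ satisfies
\[
rt(G)\geq\frac13\sum_{uv\in E(G)}\bigl(d^c(u)+d^c(v)-n\bigr)
+\sum_{v\in V(G)}\Bigl(\frac{d(v)}{3}-\frac{d^{mon}(v)}{2}\Bigr)s(v).
\]
\end{lemma}

\begin{proof}
The ends of an edge $uv$ have at least
\[
d(u)+d(v)-n=\bigl(d^c(u)+d^c(v)-n\bigr)+s(u)+s(v)
\]
common neighbors. In the sum over all edges, each triangle is counted three
times and $s(v)$ occurs $d(v)$ times. So the number of triangles is at least
\begin{equation}\label{eq:gain}
\frac13\sum_{uv\in E(G)}\bigl(d^c(u)+d^c(v)-n\bigr)
+\sum_{v\in V(G)}\frac{d(v)}{3}\,s(v).
\end{equation}
A non-rainbow triangle contains a pair of equally colored edges, and this pair
determines the triangle. If the colors at $v$ occur $d_1,\ldots,d_{d^c(v)}$
times, then the number of equally colored pairs meeting at $v$ is
\begin{equation}\label{eq:cost}
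\sum_j\frac{d_j}{2}(d_j-1)\leq\frac{d^{mon}(v)}{2}\sum_j(d_j-1)
=\frac{d^{mon}(v)}{2}\,s(v).
\end{equation}
Sum \eqref{eq:cost} over $v$ and subtract the result from \eqref{eq:gain}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{Thm:Count}, \ref{Thm:Fine} and
\ref{Thm:Main}]
The condition $d(v)-d^{mon}(v)\geq\frac{n-1}{3}$ says exactly that
\[
\frac{d(v)}{3}-\frac{d^{mon}(v)}{2}\geq\frac{n-d(v)-1}{6}.
\]
As $s(v)\geq0$, Lemma \ref{Lem:Global} then gives \eqref{eq:fine}. Discarding
one color at $v$ leaves an edge of every other color, so
\begin{equation}\label{eq:rest}
d(v)-d^{mon}(v)\geq d^c(v)-1.
\end{equation}
Hence the condition holds when $\delta^c\geq\frac{n+2}{3}$. This proves Theorem
\ref{Thm:Main}, which contains Theorem \ref{Thm:Fine} because
$\frac{n+1}{2}\geq\frac{n+2}{3}$.

Theorem \ref{Thm:Count} is trivial if $2\delta^c\leq n$. Otherwise
\eqref{eq:fine} applies. Its second sum is non-negative, and its first sum has
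at least $\delta^cn/2$ terms, each at least $2\delta^c-n>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm:Equality}]
By \eqref{eq:rest}, $d(v)-d^{mon}(v)\geq\frac{n-1}{2}\geq\frac{d(v)}{2}$. So the
coefficient of $s(v)$ in Lemma \ref{Lem:Global} is at least
$\frac{d(v)}{3}-\frac{d(v)}{4}>0$. Equality in Theorem \ref{Thm:Count} therefore
forces $s(v)=0$ for all $v$, and $e(G)=\delta^cn/2$. Thus $G$ is properly
colored and $\delta^c$-regular, and all its triangles are rainbow. Every edge
$uv$ must now lie in exactly $2\delta^c-n$ triangles, which means that
$N(u)\cup N(v)=V(G)$. Hence being equal or non-adjacent is an equivalence
relation, and $G$ is complete multipartite. Its parts have equal size by
regularity.

Conversely, such a graph has $\delta^cn/2$ edges, each in exactly $2\delta^c-n$
triangles, and all of these triangles are rainbow.
\end{proof}

\section{Rainbow triangles at one vertex}\label{Sec:3}

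We now restrict the two counts to the triangles containing a fixed vertex. For
an edge $va$, let $m(v,a)$ be the number of other edges at $v$ that have the
color of $va$.

\begin{lemma}\label{Lem:Vertex}
Every vertex $v$ of an edge-colored graph $G$ of order $n$ satisfies
\[
2\,rt(G;v)\geq\sum_{a\in N(v)}\bigl(d^c(v)+d^c(a)-n+s(v)-m(v,a)-m(a,v)\bigr).
\]
\end{lemma}

\begin{proof}
With all sums taken over $a\in N(v)$, at least $\frac12\sum_a(d(v)+d(a)-n)$
triangles contain $v$. At most $\frac12\sum_a m(v,a)$ of them repeat a color at
$v$, and at most $\sum_a m(a,v)$ repeat a color at another vertex. Subtract, and
use $d(v)=d^c(v)+s(v)$ and $d(a)-m(a,v)\geq d^c(a)$.
\end{proof}

\begin{rem}
If $d^c(v)\geq\frac{n+1}{2}$, then \eqref{eq:cost} and \eqref{eq:rest} give
\[
d(v)s(v)-2\sum_{a\in N(v)}m(v,a)\geq\bigl(d(v)-2d^{mon}(v)\bigr)s(v)
\geq(n-d(v)-1)s(v).
\]
Inserting this into Lemma \ref{Lem:Vertex} yields \cite[Lemma 1]{LNSZ}. So that
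lemma does not need minimality either.
\end{rem}

\begin{proof}[\bf Proof of Theorem \ref{Thm:Local}]
Fix $i\leq k$. Put $v=v_i$, $q=\overline{\sigma}^c_2(G)-n$ and
$g_j=q+\mu_i-\mu_j$. Then $g_1\leq\cdots\leq g_n$ and $g_i=q$. It suffices to
show that
\begin{equation}\label{eq:local}
2\,rt(G;v)\geq(\mu_i-1)q+g_1+\cdots+g_{\delta^c}.
\end{equation}
We may assume $g_{\delta^c}\geq0$, since otherwise $q=g_i<0$ and the right side
is negative.

At $v$, keep a largest color class and one edge of every other color, and delete
the rest. This preserves $d^c(v)$ and all edges at the remaining neighbors of
$v$, and it makes $s(v)=\mu_i-1$. Apply Lemma \ref{Lem:Vertex} to the new graph.
A neighbor $v_j$ with $m(v,v_j)=0$ contributes at least $g_j$, because
$m(v_j,v)\leq\mu_j-1$. If $\mu_i=1$, all $d^c(v)$ neighbors are of this kind. If
$\mu_i\geq2$, then $d^c(v)-1$ of them are. Each of the other $\mu_i$ neighbors
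$a$ has $m(v,a)=s(v)\geq1$, and hence $m(a,v)=0$ by the minimality of $G$. It
therefore contributes at least $q=g_i$.

In both cases, $2\,rt(G;v)$ is at least $(\mu_i-1)q$ plus a sum of $d^c(v)$
terms $g_j$ with distinct indices. That sum is at least
$g_1+\cdots+g_{d^c(v)}\geq g_1+\cdots+g_{\delta^c}$, which proves
\eqref{eq:local}.
\end{proof}

\section{Concluding remarks}\label{Sec:4}

For integers $n/2<\delta<n$, let $f(n,\delta)$ be the least value of $rt(G)$
over edge-colored graphs of order $n$ with $\delta^c\geq\delta$. Let
$t(n,\delta)$ be the least number of triangles in a graph of order $n$ with
minimum degree at least $\delta$. Rainbow colorings show that
$f(n,\delta)\leq t(n,\delta)$. By Theorems \ref{Thm:Count} and
\ref{Thm:Equality}, the two agree when $n-\delta$ divides $n$.

They can differ otherwise. Every graph of order $5$ with minimum degree at least
$3$ contains the wheel with four spokes, so $t(5,3)=4$. Giving two consecutive
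spokes one color, and every other edge its own, shows that $f(5,3)\leq3$. We do
not know whether repeated colors can help asymptotically.

\begin{prob}
Is $t(n,\delta)-f(n,\delta)=o(n^3)$, uniformly for $n/2<\delta<n$?
\end{prob}

\end{document}
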